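\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal G}\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Quadratic fields with prescribed $2$-class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian $2$-group of rank $r$ and exponent at most $2^r$, with at least three cyclic factors of order at most $4$. We show that $G$ is the $2$-class group of infinitely many complex and infinitely many real quadratic fields. Asymptotically, at least half of the abelian groups of order $2^n$ have this shape. The proof expresses the class group through Magnus coefficients of Frobenius elements and shows that these are equidistributed when the number of ramified primes is fixed.
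\end{abstract}
\maketitle

\section{Introduction}

By genus theory, the narrow class group of a quadratic field with $t$ ramified primes has $2$-rank $t-1$. To realize a given $2$-group infinitely often, one must therefore hold $t$ fixed and control the higher $2^k$-ranks as the primes move. R\'edei \cite{Re} did this for the $4$- and $8$-ranks of real fields, and Morton \cite{Mo} treated complex fields. Using the circle method, Dominguez, Miller and Wong \cite{DMW} realized every nontrivial cyclic $2$-group over complex fields, and Lopez \cite{Lo} realized $\Z/2\times\Z/2^k$. The paper \cite{DMW} asks for results on real fields and on prescribed non-cyclic groups.

Smith \cite{Sm} has since found the distribution of all the higher $2^k$-ranks of complex quadratic fields, and Koymans and Pagano \cite{KP} extended his method to the negative Pell equation. In those theorems $t$ grows with the discriminant, so they do not produce any one group infinitely often. We know of no earlier result that does so for a group with two cyclic factors of order at least $16$. Here we answer the question of \cite{DMW} for about half of all groups, in both signatures. Write $\Cl(K)$ and $\Cl^+(K)$ for the Sylow $2$-subgroups of the full and narrow class groups of $K$.

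\begin{thm}\label{main}
Let $G=\bigoplus_{i=1}^r\Z/2^{k_i}$ with $1\le k_i\le r$, and suppose that $k_i\le2$ for at least three indices $i$. Then there are infinitely many complex quadratic fields with $\Cl(K)\cong G$, and infinitely many real quadratic fields with $\Cl^+(K)\cong\Cl(K)\cong G$. Each family has positive lower density among the quadratic fields with $r+1$ ramified primes, ordered by absolute discriminant.
\end{thm}

For example, $(\Z/2)^3\times(\Z/2^k)^m$ occurs whenever $k\le m+3$, and for any abelian $2$-group $H$ the group $H\times(\Z/2)^s$ occurs for all large $s$. Abelian groups of order $2^n$ correspond to partitions of $n$. Conjugation exchanges the largest part with the number of parts, and almost all partitions have three parts equal to $1$, since $p(n-3)/p(n)\to1$. So the theorem covers a proportion at least $\frac12-o(1)$ of these groups.

The same argument gives the fixed-$t$ counterpart of Smith's theorem. It extends Gerth's theorem on $4$-ranks \cite{Ge}, which takes the limits in the same order.

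\begin{thm}\label{gerth}
Let $H$ be a finite abelian $2$-group. Among the complex quadratic fields with $t$ ramified primes, the upper and lower densities of those with $2\Cl(K)\cong H$ both tend to $|\mathrm{Aut}\,H|^{-1}\prod_{i\ge1}(1-2^{-i})$ as $t\to\infty$.
\end{thm}

In \S\ref{alg} we lift the Frobenius elements of all primes, once and for all, to a free pro-$2$ group in such a way that global reciprocity becomes an exact identity. The class group is then presented by a matrix $A$ whose $k$-th binary digit is built from terms involving at most $k+2$ primes each. In \S\ref{ana} the Cauchy--Schwarz inequality removes all but the leading terms, and these cancel by the Chebotarev theorem.

The presentation we start from is essentially Koch's \cite{Ko}. The description of $2$-class groups by arithmetic Milnor invariants is due to Morishita \cite{Mr}, and the cyclic symmetry in Lemma~\ref{recip} is the analogue of Milnor's for links \cite{Mi}. Differencing over cubes of primes is Smith's idea, and symbols at the real place govern the symmetric case already in \cite{KP}. A common free group and repeated use of Cauchy--Schwarz also appear over function fields, in work of Koymans, Pagano and Shusterman and of Shen; see \cite[\S1]{Sh}. The new points are the exact identity \eqref{global} and its use when there are no primes to spare and the R\'edei matrix is far from generic.

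\begin{remark}
Theorem~\ref{main} does not settle the whole problem. The bound $k_i\le r$ arises because the $k$-th digit uses $k+2$ ramified primes. The three small factors exclude certain linear forms in $A$, such as its trace, in which our argument finds no cancellation. In particular we do not obtain $(\Z/2^k)^r$ for $k\ge3$, or cyclic groups over real fields.
\end{remark}

\section{Prescribed $2$-class groups}\label{alg}

Let $\Omega$ be the compositum of the finite Galois $2$-extensions of $\Q$ whose completions at $2$ lie in $\Q_2^{\rm ur}(\sqrt{-1})$, and put $\G=\mathrm{Gal}(\Omega/\Q)$. For odd $p$, the maximal pro-$2$ quotient of $G_{\Q_p}$ is $\langle\tau,\varphi\mid\varphi\tau\varphi^{-1}=\tau^p\rangle$. At $2$, let $\tau,\varphi$ generate the two factors of $\mathrm{Gal}(\Q_2^{\rm ur}(\sqrt{-1})/\Q_2)=\Z/2\times\widehat\Z$. Fix images $\tau_p,\varphi_p\in\G$ of these generators.

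Put $2^*=-1$ and $p^*=\pm p\equiv1\pmod 4$ for odd $p$. The characters of the fields $\Q(\sqrt{p^*})$ form a basis of $\mathrm{Hom}(\G,\F_2)$ dual to the $\tau_p$. Let $F$ be the free pro-$2$ group on generators $x_p$ converging to $1$, one for each prime. Then $x_p\mapsto\tau_p$ is a surjection $F\to\G$ whose kernel $R$ lies in the Frattini subgroup. Let $y_p\in F$ lift $\varphi_p$, let $y_\infty$ lift a complex conjugation, and for $s\in R$ put
\[
\rho_p=y_px_py_p^{-1}x_p^{-p}\quad(p\text{ odd}),\qquad \rho_2=sx_2s^{-1}x_2 .
\]

\begin{lem}\label{pres}
The group $R$ is normally generated by $x_2^2$, $[y_2,x_2]$ and the $\rho_p$ with $p$ odd. The lifts and $s$ can be chosen so that, with the primes in increasing order,
\begin{equation}\label{global}
\prod_p\rho_p=y_\infty^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $R_1=R$ and $R_{m+1}=R_m^2[R_m,F]$. Let $R'$ be a closed normal subgroup of $F$ of index $2$ in $R$. The central extension $F/R'\to\G$ gives a class in $H^2(G_\Q,\Z/2)=\mathrm{Br}(\Q)[2]$. Its invariant at an odd prime $p$ is the image of $\rho_p$ in $R/R'$, and its invariant at $\infty$ is the image of $y_\infty^2$. At $2$ the class is $\alpha(-1,-1)+\beta(-1,5)$, where $\alpha,\beta$ are the images of $x_2^2$ and $[y_2,x_2]$, so the invariant is $\alpha$. The invariants sum to zero and the groups $R'$ intersect in $R_2$. Hence \eqref{global} holds modulo $R_2$ with $s=1$.

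If the listed elements did not normally generate $R$, some $R'$ would contain them all. The class would then vanish, so $G_\Q\to\G$ would lift to $f\colon G_\Q\to F/R'$. At each $p$ there is also a local lift sending $\tau,\varphi$ to $x_p,y_p$. It differs from $f$ by a quadratic character, which is unramified for almost all $p$. After twisting $f$ by a quadratic Dirichlet character, all these characters are unramified. Then $f$ factors through $\G$ and sends $\tau_p$ to $x_p$. This gives $R\subset R'$, a contradiction.

By compactness it suffices to solve \eqref{global} in each finite quotient of $F$. There we improve a solution modulo $R_{m+1}$ to one modulo $R_{m+2}$. Let $u\in R_m$. Replacing $y_p$ by $uy_p$, or $s$ by $us$ if $p=2$, multiplies $\rho_p$ by $[u,x_p]$ modulo $R_{m+2}$. Replacing $y_\infty$ by $uy_\infty$ multiplies $y_\infty^2$ by $u^2[u,y_\infty]$. The central elementary abelian group $R_{m+1}/R_{m+2}$ is generated by the $u^2$ and the $[u,x_p]$. In it $[u,g]$ is bimultiplicative, and $u\mapsto u^2$ is multiplicative because $R$ lies in the Frattini subgroup. So these replacements can cancel any error.
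\end{proof}

We fix such a choice for the rest of the paper. The Magnus expansion sends $x_p$ to $1+X_p$ in the ring of noncommutative power series over $\Z_2$. For a word $w$ in the primes, let $\mu(w;g)$ be the coefficient of the corresponding monomial in the expansion of $g\in F$.

Let $p_1<\dots<p_t$ be odd primes, $r=t-1$, $d=\prod p_i^*$ and $K=\Q(\sqrt d)$. The \emph{type} of the tuple is the vector $\ep\in\F_2^t$ with $\ep_i=(p_i-1)/2$. The field $K$ is complex exactly when $\ep$ has odd weight. In words we write $i$ for $p_i$ and $0$ for the prime $2$, and we abbreviate
\[
\mu(w;i)=\mu(w;y_{p_i}),\qquad\mu(w;\infty)=\mu(w;y_\infty).
\]
The essential feature is that $\mu(w;i)$ depends only on $p_i$ and the primes occurring in $w$. Modulo $2$ we have $\mu(i;\infty)=\mu(0;i)=\ep_i$ and $\mu(0;\infty)=1$.

Let $F$ act on $\Z_2^t$ as follows: $x_{p_i}$ acts by $v\mapsto e_i-v$, and the other generators act trivially. Write the action of $g$ as $v\mapsto\chi(g)v+\psi(g)$. Multiplying out the corresponding matrices gives
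\begin{equation}\label{psi}
\psi_j(g)=\sum_{w\text{ ending in }j}(-2)^{|w|-1}\mu(w;g),
\end{equation}
where $w$ runs over words in $1,\dots,t$. Let $A$ be the $t\times t$ matrix with rows
\begin{equation}\label{defA}
A_i=\psi(y_{p_i})-\delta_ie_i,\qquad\delta_i=\tfrac12\bigl(1-\chi(y_{p_i})\bigr).
\end{equation}
Here $\delta_i\in\{0,1\}$ is the parity of $\sum_{j=1}^t\mu(j;i)$. The rows lie in $V=\{v\in\Z_2^t:\sum v_i=0\}$. Let $\Lambda(A)\subset V$ be their span.

\begin{lem}\label{class}
We have $\Cl^+(K)\cong V/2\Lambda(A)$, and the kernel of $\Cl^+(K)\to\Cl(K)$ is generated by $\sum A_i$. If $K$ is complex, then $\sum A_i=0$.
\end{lem}

\begin{proof}
The Galois group over $\Q$ of the narrow Hilbert $2$-class field is the largest quotient of $\G$ in which $x_q=1$ for $q\nmid d$, $x_{p_i}^2=1$, and $\ker\chi$ is abelian. In the corresponding quotient of $F$, the subgroup $\ker\chi$ is generated by the $x_{p_i}x_{p_t}$ with $i<t$. These act as translations by a basis of $V$, so that quotient of $F$ is the affine group above.

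One of $y_{p_i}$ and $y_{p_i}x_{p_i}$ is translation by $A_i$. It is the Frobenius element of the prime of $K$ above $p_i$, and $\rho_{p_i}$ is translation by $2A_i$. Lemma~\ref{pres} now gives $\Cl^+(K)$. The kernel is generated by $(\sqrt d)$, the product of the ramified primes. Finally, \eqref{global} gives $2\sum A_i=(1+\chi(y_\infty))\psi(y_\infty)$.
\end{proof}

\begin{lem}\label{sym}
For $i\ne j$ put $h_{ij}(g)=\sum(-2)^{|w|-2}\mu(w;g)$, summed over the words in $1,\dots,t$ that begin with $i$ and end with $j$. Then
\[
A_{ji}-A_{ij}=2h_{ij}(y_\infty)-\chi(y_\infty)\psi_i(y_\infty)\psi_j(y_\infty)
+2\sum_lA_{li}A_{lj}+4\sum_{l<l'}A_{li}A_{l'j}.
\]
In particular, $A_{ij}+A_{ji}\equiv\ep_i\ep_j\pmod2$.
\end{lem}

\begin{proof}
The map
\[
g\longmapsto\begin{pmatrix}1&-\chi(g)\psi_i(g)&h_{ij}(g)\\0&\chi(g)&\psi_j(g)\\0&0&1\end{pmatrix}
\]
is the representation of $F$ determined by its values on the generators, and each $x_{p_l}$ maps to an involution. To compute the image of $\rho_{p_l}$ we may therefore assume that $\chi(y_{p_l})=1$ and $\psi(y_{p_l})=A_l$. Multiplying out gives
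\[
h_{ij}(\rho_{p_l})=\one_{l=j}A_{li}-\one_{l=i}A_{lj}-2A_{li}A_{lj}.
\]
Now apply $h_{ij}(gg')=h_{ij}(g)+h_{ij}(g')-\chi(g)\psi_i(g)\psi_j(g')$ to both sides of \eqref{global}.
\end{proof}

\section{Equidistribution}\label{ana}

By Lemma~\ref{class}, it remains to understand the distribution of $A$. Fix $t\ge4$ and a type $\ep$; implied constants may depend on $t$. The \emph{mean} of a function of $(p_1,\dots,p_t)$ is the limit, as $X\to\infty$, of its average over the tuples of type $\ep$ with product at most $X$.

Let $\M$ be the group of $t\times t$ matrices over $\Z_2$ with zero row sums, and in the complex case also zero column sums. Then $A\in\M$. A character of $\M$ of order $2^{k+1}$ has the form
\[
\xi(A)=\exp\Bigl(2\pi\sqrt{-1}\,\langle\widetilde M,A\rangle/2^{k+1}\Bigr),\qquad\langle\widetilde M,A\rangle=\sum\widetilde M_{ij}A_{ij}.
\]
Here $\widetilde M$ is an integer matrix whose last column, and in the complex case whose last row, is zero, and its reduction $M$ modulo $2$ is nonzero. Put $N=M+M^T$, and for distinct $a,b,c$ put $\Delta(a,b,c)=N_{ab}+N_{bc}+N_{ca}$. Finally, let
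\[
v_1=e_1-e_2,\qquad v_2=e_2-e_3,\qquad v_3=\sum_{i\ge4}(e_i-e_3).
\]

\begin{thm}\label{equi}
Let $\xi$ have order $2^{k+1}$, where $1\le k\le t-2$.
\begin{enumerate}
\item[(a)] The bits $A_{ij}\bmod2$ with $i>j$ are jointly equidistributed.
\item[(b)] If $\Delta$ is not constant, then $\xi(A)$ has mean zero.
\item[(c)] Let $\ep=0$ or $\ep=e_t$. If $k=1$, or if $Mv_1=Mv_2=Mv_3=0$ over $\F_2$, then $\xi(A)$ has mean zero.
\end{enumerate}
\end{thm}

We reduce to products of sets of primes in \S\ref{prelim} and draw the consequences of \eqref{global} in \S\ref{input}. The cancellation is proved in \S\ref{lead}. Theorem~\ref{equi} follows in \S\ref{pfequi}, and Theorems~\ref{main} and~\ref{gerth} in \S\ref{pfmain}.

\subsection{Preliminaries}\label{prelim}

Fix $0<\eta<1$. A \emph{box} is a product $\mathcal P_1\times\dots\times\mathcal P_t$, where $\mathcal P_i$ consists of the primes of type $\ep_i$ in $(z_i,(1+\eta)z_i]$ and each $z_i$ is a power of $1+\eta$. It is \emph{$Z$-spaced} if $z_1\ge Z$ and $z_{i+1}\ge z_i^Z$ for all $i$. Call a bounded function \emph{negligible} if, for each $\eta$, its averages over $Z$-spaced boxes tend to $0$ uniformly as $Z\to\infty$.

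A negligible function has mean zero. Indeed, by Landau's theorem the number of tuples of all types with product at most $X$ is asymptotic to
\[
X(\log\log X)^{t-1}/\bigl((t-1)!\log X\bigr).
\]
So the boxes crossing the boundary contain a proportion $O(\eta)$ of them. All but $O(X^{1/2})$ tuples have $p_t>X^{1/(2t)}$, and given the other primes there are $O(X/(p_1\cdots p_{t-1}\log X))$ such $p_t$. The sum of $1/p$ over $p\le2Z$, over $y<p\le y^{2Z}$, or over $X^{1/(4tZ)}<p\le X$ is $O_Z(1)$. Hence the tuples outside $Z$-spaced boxes form a proportion $O_Z(1/\log\log X)$. The same count shows that even discriminants have density zero. By the prime number theorem modulo $4$, all types have equal density.

Let $U\subset\{1,\dots,t\}$ have at least two elements, and put $n=\max U$. Write $S(E)$ for the set of words that use each letter of $E$ exactly once. A function of the tuple is \emph{simple} if it is determined by $O(1)$ functions, each taking $O(1)$ values and each independent of $p_i$ for some $i\in U$. It is \emph{tame} if it is determined by simple functions together with the bits $\mu(w;n)\bmod2$ for $w\in S(U\setminus\{n\})$.

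\subsection{Arithmetic Input}\label{input}

In this subsection all coefficients are read modulo $2$. For a word $v=wi$, put $m(v)=\mu(w;i)$ if $i\ne0$, and $m(v)=\mu(w;\infty)$ if $i=0$.

\begin{lem}\label{recip}
\begin{enumerate}
\item[(a)] Rotating $v\in S(U)$ cyclically changes $m(v)$ by a simple function. In particular, $m(v)$ is tame.
\item[(b)] Rotating $v\in S(U\cup\{0\})$ changes $m(v)$ by a tame function.
\item[(c)] If $|U|\ge3$, $i\in U$ and $\ep_i=0$, then $\sum_{w\in S(U\setminus\{i\})}\mu(wi;i)$ is tame.
\item[(d)] If $U=\{a,n\}$ and $\ep_a=0$, then $\mu(na;a)+\mu(aa;n)$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
We compare coefficients in \eqref{global}. The series $\rho_p-1$ has no linear terms, and each of its monomials contains $X_p$. If $p$ occurs exactly once in $v=v'pv''$ and $|v|\ge2$, then
\begin{equation}\label{once}
\mu(v;\rho_p)=\mu(v';y_p)\,\mu(v'';y_p^{-1}),
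\end{equation}
with $s$ in place of $y_p$ if $p=2$. From $gg^{-1}=1$ we also have
\begin{equation}\label{inv}
\mu(v;g^{-1})=\mu(v;g)+\text{a polynomial in the }\mu(v';g),
\end{equation}
where $v'$ runs over the proper segments of $v$. The coefficient of $v$ in $y_\infty^2$ is $\sum\mu(v';\infty)\mu(v'';\infty)$, summed over factorizations $v=v'v''$ into nonempty words.

(a) Let $v=iwj$. By \eqref{once} and \eqref{inv}, the coefficient of $v$ on the left of \eqref{global} is $\mu(wj;i)+\mu(iw;j)$ plus a polynomial in quantities that each involve a proper subset of the letters of $v$. The right side is also such a polynomial. Hence $m(iwj)+m(wji)$ is simple. Rotating $n$ to the end shows that $m(v)$ is tame.

(b) We first show that $\mu(w;s)$ is tame for $w\in S(U)$. Set $X_2=0$. The series
\[
\sum_{w_1,\,p\text{ odd},\,w_2}c(w_1,p,w_2)\,X_{w_1}(\rho_p-1)X_{w_2},\qquad c(w_1,p,w_2)\in\F_2,
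\]
form a closed ideal, so by Lemma~\ref{pres} the series $s-1$ is one of them. Fix its coefficients $c$. Then $\mu(w;s)$ is a sum of terms $c(w_1,p,w_2)\mu(w';\rho_p)$ with $w=w_1w'w_2$, $p$ in $w'$ and $|w'|\ge2$. The first factor is simple, and the second is tame by (a).

Now repeat the comparison in (a) for $v=iwj\in S(U\cup\{0\})$. Every quantity involving a proper subset of the letters is tame, with one exception. If $i=0$ or $j=0$, the right side contains $\mu(wj;\infty)$ or $\mu(iw;\infty)$, respectively, multiplied by $\mu(0;\infty)=1$. This term replaces the tame contribution of $\rho_2$ and gives the assertion.

(c) Write $y=y_{p_i}=1+Y$ and $x=x_{p_i}=1+X$. Since $p_i\equiv1\pmod4$, on words containing $i$ at most twice we have
\begin{equation}\label{twice}
\rho_{p_i}-1=(YX+XY)\,y^{-1}x^{-1}.
\end{equation}
Take the coefficient of $iwi$, where $w\in S(U\setminus\{i\})$. In \eqref{twice} it is $\mu(iw;i)+\mu(wi;i)$ plus products of a tame $\mu(w';i)$ with a simple factor. The other $\rho_p$, and products of several $\rho_p$, contribute tame terms by \eqref{once} and (a). On the right of \eqref{global}, a factor involving all of $U$ is multiplied by $\mu(i;\infty)=0$. So $\mu(iw;i)+\mu(wi;i)$ is tame.

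Modulo $2$ and the $X_p^2$, the generators are involutions, so reversal of words sends the expansion of $y$ to that of $y^{-1}$. Let $\bar w$ be the reverse of $w$. Then $\mu(\bar wi;i)=\mu(iw;y^{-1})$, which differs from $\mu(iw;i)$ by a tame function by \eqref{inv}. Thus $\mu(wi;i)+\mu(\bar wi;i)$ is tame. As $|w|\ge2$, we have $w\ne\bar w$, and the terms of the sum pair off.

(d) Take the coefficient of $naa$. Up to tame terms, $\rho_{p_n}$ contributes $\mu(aa;n)$ by \eqref{once}, and $\rho_{p_a}$ contributes $\mu(na;a)$ by \eqref{twice}. The right side is simple because $\mu(a;\infty)=0$.
\end{proof}

\subsection{Contribution from the Leading Terms}\label{lead}

A \emph{tree on} a set $E$ is a tree whose leaves are labelled by $E$ and whose other vertices have degree $3$. A choice of cyclic orientation at each inner vertex embeds the tree $\T$ in the plane and gives a cyclic order on $E$. Let $C(\T)$ be the set of these orders. Rooted at a leaf $e$, the tree describes an iterated commutator of the other letters. Modulo $2$, this commutator is the sum of the words $w$ with $we\in C(\T)$.

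\begin{lem}\label{cancel}
Let $\LL=U\setminus\{n\}$. If $\ep$ vanishes on $U$, we also allow $\LL=(U\setminus\{n\})\cup\{0\}$. Let $g=\sum c_w\mu(w;n)$, where $c_w\in\F_2$ and $w$ runs over the nonempty words in $\LL$ without repeated letters. Let $\Psi$ be simple, with $|\Psi|\le1$.
\begin{enumerate}
\item[(a)] If $\sum_{wn\in C(\T)}c_w=1$ for some tree $\T$ on $\LL\cup\{n\}$, then $(-1)^g\Psi$ is negligible.
\item[(b)] If $U=\{a,n\}$ and $\ep_a=0$, then $(-1)^{g+\mu(aa;n)}\Psi$ is negligible for every choice of the $c_w$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (b), include $\mu(aa;n)$ in $g$. Work in a $Z$-spaced box and freeze the primes with index outside $U$. We may assume that $\Psi=\prod_{i\in U}b_i$, where $|b_i|\le1$ and $b_i$ is independent of $p_i$.

\emph{Differencing.} Let $a_1<\dots<a_\ell$ be the elements of $U\setminus\{n\}$. For each such element $a$, introduce a second variable $p_a'\in\mathcal P_a$. Let $\bar\mu(w;y)\in\F_2$ be the sum of the coefficients of $y$ obtained by reading each nonzero letter $a$ of $w$ as $p_a$ or as $p_a'$. We will impose the conditions
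\begin{equation}\label{cond}
\bar\mu(w;y)=0 .
\end{equation}
Here $w$ is any word in $\LL$ with no repeated letter and at least one nonzero letter. The element $y$ is $y_2$, or $y_{p_i}$ or $y_{p_i'}$ for some $i\in U$ not occurring in $w$. We omit the conditions with $y=y_{p_n}$ and $w\in S(\LL)$.

Let $D_j$ denote summation over the $2^j$ choices of primed or unprimed variable at $a_1,\dots,a_j$. Let $W_j$ be the indicator of those conditions \eqref{cond} in which no letter of $w$, and no index of a primed variable, exceeds $a_j$. Put $W_0=1$ and $a_0=0$. We construct averages
\[
\sigma_j=\mathbf E\Bigl[W_j\,(-1)^{D_jg}\prod_{i\in U,\ i>a_j}b_{i,j}\Bigr],
\]
with $|b_{i,j}|\le1$ and $b_{i,j}$ independent of $p_i$, such that $\sigma_0$ is the average to be bounded and $|\sigma_{j-1}|^2\ll\sigma_j$.

Put $a=a_j$ and write $W_{j-1}=W'W''$, where $W''$ collects the conditions with $y=y_{p_a}$. Then $W'$ is independent of $p_a$. The conditions in $W_j$ whose word contains $a$ say that $\kappa(p_a)=\kappa(p_a')$, where $\kappa$ takes $O(1)$ values and may depend on the other variables. Split the inner average over $p_a$ according to the value of $\kappa$. Apply Cauchy--Schwarz over these values and the outer variables, discarding $b_{a,j-1}$ and keeping $W'$. Expanding the square gives $\sigma_j$.

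The only factor left in $\sigma_\ell$ is $b_{n,\ell}$, which is independent of $p_n$. So it suffices to show that
\begin{equation}\label{inner}
\mathbf E_{p_n}\bigl[W_\ell\,(-1)^{D_\ell g}\bigr]=o(1)
\end{equation}
for all but a proportion $o(1)$ of the choices of the pairs $(p_a,p_a')$. We may assume that $p_a\ne p_a'$ and that the conditions \eqref{cond} not involving $p_n$ hold.

\emph{The governing field.} Let $\mathcal A$ be the $\F_2$-algebra on noncommuting variables $T_a$, $a\in\LL$, in which monomials with a repeated letter vanish. Let $\mathcal A_{\rm top}$ be the span of the monomials using every letter. Define $\pi\colon F\to\mathcal A^\times$ by sending $x_{p_a}$ and $x_{p_a'}$ to $1+T_a$, sending $x_2$ to $1+T_0$ if $0\in\LL$, and sending the other generators to $1$. The coefficient of $T_w$ in $\pi(y)$ is $\bar\mu(w;y)$.

By \eqref{cond}, and because $\ep_a=0$ when $0\in\LL$, every monomial of $\pi(y_{p_a})-1$ contains $T_a$. So $\pi(y_{p_a})$ commutes with $T_a$, and $\pi(\rho_{p_a})=1$. The same argument applies to $p_a'$ and to the relations at $2$. By Lemma~\ref{pres}, $\pi$ factors through $\G$. In case (b), so do the two characters $\theta,\theta'\colon F\to\Z/4$ given by the coefficients of $X_{p_a}$ and $X_{p_a'}$. Let $L$ be the field cut out by these maps, with $\sqrt{-1}$ adjoined. It is Galois of bounded degree, and is unramified at all primes other than $2$ and the $p_a,p_a'$.

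The remaining conditions say that $\pi(y_{p_n})$ lies in the central subgroup $1+\mathcal A_{\rm top}$; when $0\in\LL$ we use $\ep_n=0$ here. Under these conditions,
\[
D_\ell g=\sum_{w\in S(\LL)}c_w\,\bar\mu(w;y_{p_n}),
\]
to which we add $\binom{\theta(y_{p_n})}2+\binom{\theta'(y_{p_n})}2$ in case (b). Hence the summand of \eqref{inner}, including the condition on $p_n$ modulo $4$, is a class function $f$ on $\mathrm{Gal}(L/\Q)$ evaluated at the Frobenius of $p_n$.

In case (a), root $\T$ at $n$ and let $\gamma$ be the corresponding group commutator of the $x_{p_a}$, with $x_2$ for the letter $0$. Then $\pi(\gamma)=1+\sum_{wn\in C(\T)}T_w$. In case (b), let $\gamma=x_{p_a}^2$. Then $\pi(\gamma)=1$, $\theta(\gamma)=2$ and $\theta'(\gamma)=0$. In both cases $\gamma$ fixes $\sqrt{-1}$ and $f(h\gamma)=-f(h)$ for all $h$. So $f$ has average zero on $\mathrm{Gal}(L/\Q)$.

\emph{Chebotarev's theorem.} Put $Q=4\prod_{j\le\ell}(2z_{a_j})^2$. The absolute discriminant $D_L$ is $Q^{O(1)}$, and $\log z_n/\log Q\gg Z$. Thorner and Zaman \cite[Theorem~1.1]{TZ} prove the following. If the degree of $L$ is bounded and $\log x/\log D_L\to\infty$, the number of primes up to $x$ with Frobenius class $C$ is uniformly asymptotic to
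\[
\frac{|C|}{[L:\Q]}\bigl(\mathrm{Li}(x)-\vartheta_C\,\mathrm{Li}(x^\beta)\bigr),\qquad|\vartheta_C|\le1 .
\]
Here $\beta$ is the Landau--Siegel zero of $\zeta_L$, which is real and simple, and the second term is absent if there is no such zero.

By Stark \cite[Theorem~3]{St}, $\beta$ is a zero of the zeta function of a quadratic subfield of $L$. The conductor of that subfield divides $4\prod p_ap_a'\le Q$, and it is not $4$. By Page's theorem \cite[Ch.~14]{Da}, at most one primitive real character of conductor at most $Q$ has a real zero exceeding $1-c/\log Q$, for an absolute constant $c>0$. If this character exists and its conductor has an odd prime factor, fix one such factor and discard the pairs containing it. These form a proportion $o(1)$. For the remaining pairs $z_n^\beta=o(z_n)$, and \eqref{inner} follows.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}\label{pfequi}

(a) A nonempty sum of these bits contains some $\mu(a;n)$ with $a<n$. For $U=\{a,n\}$ the other terms are simple, so Lemma~\ref{cancel}(a) applies.

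(b) For $k=1$ we need only that $\Delta$ is not identically zero. Choose $U=\{a,b,c\}$ with $\Delta(a,b,c)=1$. For $k\ge2$, choose distinct $a,b,c,c'$ with $\Delta(a,b,c)\ne\Delta(a,b,c')$, that is,
\[
N_{ac}+N_{bc}+N_{ac'}+N_{bc'}=1,
\]
and let $U$ be any set of $k+2$ indices containing them. By \eqref{psi} and \eqref{defA}, modulo $2^{k+1}$ and up to a simple function,
\[
\langle\widetilde M,A\rangle\equiv2^k\sum_{i\ne j\in U}M_{ij}\sum_{w\in S(U\setminus\{i,j\})}\mu(wj;i).
\]
By Lemma~\ref{recip}(a) we may rotate $n$ to the end of each word $wji$. The coefficient of a cyclic order is then the sum of the $M_{ij}$ over the pairs in which $j$ immediately precedes $i$.

For any tree $\T$ on $U$, the number of orders in $C(\T)$ in which $j$ immediately precedes $i$ is $2^\nu$, where $\nu$ counts the inner vertices off the path from $j$ to $i$. For $k=1$ the coefficients over $C(\T)$ therefore sum to $\Delta(a,b,c)=1$. For $k\ge2$, let the inner vertices of $\T$ form a path, with $a,b$ attached at one end and $c,c'$ at the other. The sum is then $N_{ac}+N_{bc}+N_{ac'}+N_{bc'}=1$. Lemma~\ref{cancel}(a) finishes the proof.

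(c) By the proof of (b), we may assume that $\Delta$ is a constant $\kappa$, and that $\kappa=0$ if $k=1$. Put $u_t=0$ and $u_i=N_{it}+\kappa$ for $i<t$. Then $N_{ij}=u_i+u_j+\kappa$ for all $i\ne j$. For $k\ge2$ it follows that
\[
0=v_1^TNv_2=\kappa\,(v_1\cdot v_2)=\kappa .
\]
So $\kappa=0$ in all cases. In the complex case $u=0$ and $M$ is symmetric. In the real case we replace $M$ by $M+u\one^T$, changing $\widetilde M$ accordingly. This changes neither $\xi$ nor the $Mv_i$, and it makes $M$ symmetric.

Let $I=\{1,\dots,t\}$ in the real case and $I=\{1,\dots,r\}$ in the complex case. Now $M$ is nonzero, symmetric and supported on $I\times I$. Moreover $M_{tt}=0$, and $\ep$ vanishes on $I$.

Let $U$ be any set of $k+1$ indices. By \eqref{psi}, \eqref{defA} and Lemma~\ref{recip}(a), the matrix $A\bmod2^k$ is tame. So, up to a tame function, $\langle\widetilde M,A\rangle\bmod2^{k+1}$ depends only on $M$, and we may take $\widetilde M$ antisymmetric off the diagonal. Apply Lemma~\ref{sym}. Its quadratic terms in $A$ are tame modulo $2^{k+1}$. For $i,j\in I$ both $\psi_i(y_\infty)$ and $\psi_j(y_\infty)$ are even, so their product is simple modulo $2^{k+1}$. Treating the diagonal by \eqref{psi}, we find $\xi(A)=(-1)^{g_1+g_2}\Psi$ with $\Psi$ tame, where
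\[
g_1=\sum_{i<j\in U}M_{ij}\sum_{w\in S(U\setminus\{i,j\})}\mu(iwj;\infty),\qquad
g_2=\sum_{i\in U}M_{ii}\sum_{w\in S(U\setminus\{i\})}\mu(wi;i).
\]
By Lemma~\ref{recip}(b), we may rotate $n$ to the end of each word $iwj0$ in $g_1$.

A tame factor is a sum of $O(1)$ terms $(-1)^h\Psi'$, where $\Psi'$ is simple and $h$ is a combination of the $\mu(w;n)$ with $w\in S(U\setminus\{n\})$. Adding $h$ does not affect the hypothesis of Lemma~\ref{cancel}(a) when $0\in\LL$, nor that of Lemma~\ref{cancel}(b). In those two situations we may therefore ignore tame factors.

Suppose $k=1$. If $M$ has zero diagonal, take $U=\{a,b\}\subset I$ with $a<b$ and $M_{ab}=1$. Then $g_1+g_2=\mu(ab;\infty)$, and Lemma~\ref{cancel}(a) applies with $0\in\LL$. Otherwise take $U=\{a,t\}$ with $M_{aa}=1$. Then $g_1+g_2=M_{at}\,\mu(at;\infty)+\mu(ta;a)$, where $M_{at}=0$ in the complex case. Lemmas~\ref{recip}(d) and~\ref{cancel}(b) apply.

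Suppose $k\ge2$. We claim that $M_{ac}\ne M_{bc}$ for some distinct $a,b,c\in I$. If not, then $M=\lambda\one_I\one_I^T+\mathrm{diag}(m_i)$ with $\lambda,m_i\in\F_2$ and $m_i=0$ outside $I$. No coordinate vanishes identically on the span $W$ of $v_1,v_2,v_3$ modulo $2$. If $\lambda=0$, or if we are in the real case, then $MW=0$ forces every $m_i$ to vanish. Since $M_{tt}=0$, this gives $M=0$, which is false. In the complex case with $\lambda=1$, we have $(Mv)_i=v_t+m_iv_i$ for $v\in W$ and $i\le r$. Some $v\in W$ other than $\one$ has $v_t=1$, and then $Mv\ne0$. This proves the claim.

Since $k+1\le r$, we can take $U\subset I$ containing $a,b,c$. Then $g_2$ is tame by Lemma~\ref{recip}(c). Let $\T$ be a tree on $U\cup\{0\}$ which, rooted at $0$, is a commutator $[[\dots[[a,b],c_1],\dots],c_{k-1}]$ with $c_{k-1}=c$. Its words arise from $ab$ or $ba$ by attaching $c_1,\dots,c_{k-1}$ in turn on the left or on the right. Each word begins or ends with $c$, and the set of words is closed under reversal. Among the words beginning with $c$, one ends with $a$, one ends with $b$, and $2^l$ end with $c_l$ for $1\le l<k-1$. So the coefficients of $g_1$ over $C(\T)$ sum to $M_{ac}+M_{bc}=1$, and Lemma~\ref{cancel}(a) applies with $0\in\LL$. \qed

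\subsection{Proof of Theorems \ref{main} and \ref{gerth}}\label{pfmain}

Let $\M_\ep$ be the set of matrices in $\M$ with $A_{ij}+A_{ji}\equiv\ep_i\ep_j\pmod2$ for $i\ne j$. It is a coset of an open subgroup containing $2\M$, and we give it Haar probability measure. Let $\Phi$ be a function on $\M/2^r\M$. Its Fourier expansion involves only characters of order $2^{k+1}$ with $k\le t-2$, and the trivial character. Suppose that every character of order at least $4$ occurring in it has mean zero. Such characters also integrate to zero over $\M_\ep$. So Theorem~\ref{equi}(a) and Lemma~\ref{sym} show that
\begin{equation}\label{mean}
\text{the mean of }\Phi(A)\text{ equals }\int_{\M_\ep}\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t=r+1$, with $\ep=0$ for real fields and $\ep=e_t$ for complex fields. Number the factors of $G$ so that $k_1,k_2,k_3\le2$. Extend $v_1,v_2,v_3$ to a basis $v_1,\dots,v_r$ of $V$, and put
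\[
A^*=\sum_{i=1}^r2^{k_i-1}v_iv_i^T\in\M_\ep .
\]
Since $V$ is a direct summand of $\Z_2^t$, there are vectors $l_i$ with $l_i^TA^*=2^{k_i-1}v_i^T$. So $\Lambda^*=\Lambda(A^*)$ is spanned by the $2^{k_i-1}v_i$, and $V/2\Lambda^*\cong G$. Let $\Phi$ be the indicator of the conditions
\[
A\equiv A^*\pmod4,\qquad\Lambda(A)=\Lambda^*,\qquad\sum A_i\in2\Lambda^* .
\]
By Lemma~\ref{class}, $\Phi(A)=1$ implies $\Cl^+(K)\cong\Cl(K)\cong G$. As $k_i\le r$, we have $2^rV\subset2\Lambda^*$. By Nakayama's lemma, $\Phi$ therefore factors through $\M/2^r\M$. Since $\Phi(A^*)=1$, its integral over $\M_\ep$ is positive.

Let $\xi$ be a character of order $2^{k+1}$ occurring in $\Phi$, with $k\ge2$. Fix $i\le3$ and $c\in\Z_2^t$, with $c\in V$ in the complex case. The map
\[
A\longmapsto\bigl(1+2^{k+1-k_i}\,c\,l_i^T\bigr)A
\]
is an automorphism of $\M$. It preserves $\Lambda(A)$ and the class of the sum of the rows modulo $2\Lambda(A)$. If $A\equiv A^*\pmod4$, it changes $A$ by $2^kcv_i^T$ modulo $2^{k+1}$. Hence it preserves $\Phi$, and on the support of $\Phi$ it multiplies $\xi$ by $(-1)^{c^TMv_i}$. The Fourier coefficient is nonzero, so $c^TMv_i=0$ for all permitted $c$. This gives $Mv_i=0$; in the complex case we use that the last row of $M$ is zero.

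By Theorem~\ref{equi}(c), every character of order at least $4$ in $\Phi$ has mean zero. So \eqref{mean} holds, and $\Phi(A)$ has positive mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gerth}]
Let $H$ have rank $\nu$, and take $t$ so large that $2^{r-1}H=0$ and $2\nu<r-1$. Let $\ep$ have odd weight, and let $B$ be the upper left $r\times r$ block of $A$. By Lemma~\ref{class}, $2\Cl(K)\cong\mathrm{coker}\,B$. Call $\bar B=B\bmod2$ \emph{generic} if its left and right kernels meet trivially.

Fix a generic $\bar B$ of corank $\nu$, and let $\Phi$ be the indicator of the conditions $B\equiv\bar B\pmod2$ and $\mathrm{coker}\,B\cong H$. It factors modulo $2^r$. For $k\ge1$ it is invariant under left and right multiplication by matrices congruent to $1$ modulo $2^k$. As in the previous proof, if a character of order $2^{k+1}$ occurs in $\Phi$, then the rows of the $r\times r$ block $M$ lie in the right kernel of $\bar B$ and its columns lie in the left kernel.

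If $\Delta$ were constant, the off-diagonal entries of the block $N$ would all be equal. They cannot all be $0$, since $M\ne0$ and $\bar B$ is generic. They cannot all be $1$, since then $N$ would have rank at least $r-1>2\nu$. So Theorem~\ref{equi}(b) applies, and \eqref{mean} holds.

For a Haar-random square matrix with given reduction of corank $\nu$, the law of the cokernel depends only on $\nu$: it is that of $\mathrm{coker}\,2B'$ for a Haar-random $\nu\times\nu$ matrix $B'$. By Friedman and Washington \cite{FW}, the cokernel of a large Haar-random square matrix over $\Z_2$ converges in law to the measure $P(H)=|\mathrm{Aut}\,H|^{-1}\prod_{i\ge1}(1-2^{-i})$. So, given $\bar B$, the density of $2\Cl(K)\cong H$ is $P(H)/P(\text{rank }\nu)$. By Gerth's theorem \cite{Ge}, the density of fields with $4$-rank $\nu$ tends to $P(\text{rank }\nu)$ as $t\to\infty$.

It remains to show that non-generic $\bar B$ are rare. Such a $\bar B$ gives a vector $u\ne0,\one$ in both kernels of $A\bmod2$. By Lemma~\ref{sym}, $u$ is constant on the support of $\ep$, and after adding $\one$ we may assume that it vanishes there. There are at most $2^{t-|\ep|}$ such $u$. For each of them, $Au$ is the vector of degree parities of a uniformly random subgraph of the complete bipartite graph between the support of $u$ and its complement. It vanishes with probability $2^{1-t}$. Averaging $2^{1-|\ep|}$ over the types of odd weight bounds the density of non-generic $\bar B$ by $4(3/4)^t$, which tends to $0$.
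\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} gives an explicit lower bound for the density. Among the fields of the given sign with $t$ ramified primes, those of the chosen type with $\Phi(A)=1$ have density exactly $2^{1-t}\int_{\M_\ep}\Phi$.
\end{remark}

\end{document}
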